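\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
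\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\title{The infinitesimal rank of connected locally compact groups and pro-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gelander and Le Ma\^itre proved that for every connected separable locally compact group there is an integer $n$ such that each identity neighborhood contains $n$ topological generators. We find the least such $n$: it equals the topological rank, and it is given by a formula involving the first cohomology of the irreducible representations. The formula holds for all connected separable pro-Lie groups, and it characterizes the pro-Lie groups which are infinitesimally finitely generated.

We also determine all the limits of generating tuples. In a connected locally compact group of topological rank at most $n$, where $n\geq 2$, the generating $n$-tuples and the $n$-tuples satisfying a nontrivial relation have the same closure. Finally, we extend the Schreier--Ulam theorem on random generators to connected separable locally compact groups. In particular, the generating pairs of a connected separable compact group form a measurable set if and only if the group is metrizable, which answers a question of Gelander and Le Ma\^itre.
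\end{abstract}

\section{Introduction}

Call a tuple of elements of a topological group $G$ \textbf{generating} if it generates a dense subgroup, and write $\Gen_n(G)\subseteq G^n$ for the set of generating $n$-tuples. The topological rank $t(G)$ is the least $n$ for which this set is nonempty. Kronecker's theorem gives $t(\T^d)=1$ and $t(\R^d)=d+1$ for $d\geq1$, and Kuranishi \cite{Kur51} showed that two elements suffice for a connected semisimple Lie group. Hofmann and Morris studied this invariant for connected compact and locally compact groups \cite{HM90,HM92}. Its value for connected Lie groups was found by Abels and Noskov, first in the solvable case \cite{AN19} and then in general \cite{AN24}.

Gelander and Le Ma\^itre \cite{GLM17} considered generators which are moreover arbitrarily small.

\begin{defn}
The \textbf{infinitesimal rank} $t_I(G)\in\N\cup\{\infty\}$ is the least $n$ such that $(1,\dots,1)$ belongs to the closure of $\Gen_n(G)$. When it is finite, $G$ is called \textbf{infinitesimally finitely generated}.
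\end{defn}

\begin{thm}[Gelander--Le Ma\^itre, {\cite[Thm. 1.6]{GLM17}}]\label{thm:GLM}
Among separable locally compact groups, the infinitesimally finitely generated ones are exactly the connected ones.
\end{thm}

If $K$ is a compact normal subgroup such that $G/K$ is a Lie group, their proof gives $t_I(G)\leq 2\dim(G/K)+2$. They obtain the exact value when $G$ is compact, and they point to \cite{BG03,BGSS06} for better upper bounds in the Lie case.

Our main result gives the exact value in all cases. It holds in the larger class of \textbf{pro-Lie groups}, the inverse limits of finite-dimensional Lie groups. This class contains the connected locally compact groups by the Gleason--Yamabe theorem, and it is closed under arbitrary products. Theorem \ref{thm:GLM} fails in this class, as $\R^\N$ shows. The following invariant turns out to be the only obstruction.

\begin{defn}
For a topological group $G$, put
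\[
h(G)=\sup_V\left\lceil\frac{\dim_\R H^1(G,V)}{\dim_\R V}\right\rceil\in\N\cup\{\infty\}.
\]
Here $V$ runs over the irreducible continuous finite-dimensional real representations of $G$, the trivial one included, and $H^1$ is continuous cohomology. Put also $\varepsilon(G)=1$ if $G$ is abelian and $\varepsilon(G)=2$ otherwise.
\end{defn}

\begin{thm}[see Section \ref{sec:mainproof}]\label{thm:main}
A pro-Lie group $G$ is infinitesimally finitely generated if and only if it is connected, separable and $h(G)<\infty$. Every nontrivial connected separable pro-Lie group satisfies
\[
t_I(G)=t(G)=\max\{\varepsilon(G),\,1+h(G)\}.
\]
\end{thm}

Compact normal subgroups do not affect $h$, so we get the sharp form of Theorem \ref{thm:GLM}.

\begin{cor}\label{cor:lc}
Let $G$ be a nontrivial connected separable locally compact group, and let $K$ be a compact normal subgroup such that $G/K$ is a Lie group. Then
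\[
t_I(G)=t(G)=\max\{\varepsilon(G),\,1+h(G/K)\}\leq\max\{2,\,1+\dim(G/K)\}.
\]
\end{cor}

The only property of $(1,\dots,1)$ that the proof uses is that it satisfies a relation. Say that $g\in G^n$ is \textbf{free} if $w(g)\neq1$ for every nontrivial word $w$ in the free group $F_n$. We show that as soon as $n\geq t(G)$, every non-free $n$-tuple is a limit of generating ones. Together with a theorem of Glutsyuk \cite{Glu11}, this determines the whole closure of $\Gen_n(G)$. For locally compact groups the result reads as follows.

\begin{thm}[see Theorem \ref{thm:closure}]\label{thm:introclosure}
Let $G$ be a connected separable locally compact group and let $n\geq\max\{2,t(G)\}$. An $n$-tuple is a limit of generating tuples if and only if it is a limit of non-free tuples.
\end{thm}

We next turn to random generators. Schreier and Ulam \cite{SU35} proved that almost every pair in a connected compact metrizable group is generating. Gelander and Le Ma\^itre asked whether separability is enough \cite[Question 1.5]{GLM17}. The answer is a special case of a dichotomy for locally compact groups.

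\begin{thm}[see Section \ref{sec:random}]\label{thm:measure}
Let $G$ be a nontrivial connected separable locally compact group and let $n\geq t(G)$. There is an open set $\cO\subseteq G^n$ containing $\Gen_n(G)$ and $(1,\dots,1)$ with the following properties.
\begin{enumerate}[(1)]
\item If every compact quotient of $G$ is metrizable, then almost every tuple in $\cO$ is generating.
\item Otherwise, every compact subset of $\cO$ of positive Haar measure contains both generating and non-generating tuples. In particular $\Gen_n(G)$ is not Haar measurable.
\end{enumerate}
If $G$ has no non-compact simple Lie quotient, one can take $\cO=G^n$.
\end{thm}

\begin{cor}
In every connected separable compact group which is not metrizable, the set of generating pairs has inner measure $0$ and outer measure $1$.
\end{cor}

Here is how these results relate to earlier work. For Lie groups the value of $t(G)$ is due to Abels and Noskov, and we claim no novelty for it. Our density criterion (Proposition \ref{prop:criterion}) is a cohomological counterpart of their description of generating sets, for which we give a short direct proof. Counting cocycles in order to count generators goes back to Gasch\"utz's work on finite groups \cite{Gas59}. Generic tuples in Lie groups were studied in \cite{Win02}, \cite{BG03} and \cite[Sec. 6]{BGSS06}, and the non-measurability of the set of single generators of a large torus goes back to Halmos and Samelson \cite{HS42}. To handle infinitely many simple quotients we combine two ideas. One is the choice of pairwise non-isomorphic tuples, made for compact factors in \cite[Sec. 3]{GLM17}. The other is the use of words to reach a Zassenhaus neighborhood, as in the work of Cohen and Vigdorovich \cite{CV24} on lifting generators in Lie groups.

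Section \ref{sec:basics} contains preliminaries and the lower bound on $t(G)$. The density criterion is proved in Section \ref{sec:criterion}, and Section \ref{sec:products} deals with large products of abelian or simple Lie groups. Theorems \ref{thm:main} and \ref{thm:introclosure} are proved in Section \ref{sec:main}, and Theorem \ref{thm:measure} in Section \ref{sec:random}. We close with two examples and a question.

\section{Basic results about pro-Lie groups and cocycles}\label{sec:basics}

Topological groups are Hausdorff, and homomorphisms are continuous. A \textbf{character} is a homomorphism to $\T=\R/\Z$, and a \textbf{module} is a continuous finite-dimensional real representation. A \textbf{simple Lie group} is a connected center-free Lie group with simple Lie algebra. We write $\fc=2^{\aleph_0}$. Maps are applied to tuples entry by entry.

\subsection{Pro-Lie groups}

A pro-Lie group $G$ has a filter basis $\mathcal N$ of closed normal subgroups, converging to the identity, such that each $G/N$ is a Lie group and $G=\varprojlim_{N\in\mathcal N}G/N$ (see \cite[Thm. 3.39]{HM07}). When $G$ is locally compact we take the members of $\mathcal N$ compact. A subgroup of $G$ is dense if and only if its image in each $G/N$ is dense. Since Lie groups have no small subgroups, any finite number of homomorphisms from $G$ to Lie groups factor through a common $G/N$.

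Let $\fg_N$ be the Lie algebra of $G/N$ and let $\fg=\varprojlim\fg_N$. The exponential maps of the groups $G/N$ induce a continuous map $\exp:\fg\to G$. A homomorphism $f$ from $G$ to a Lie group has a differential $df$ defined on $\fg$.

Put $\fn_N=[\fg_N,\rad\fg_N]$. This ideal acts trivially on every irreducible $\fg_N$-module, and $\fg_N/\fn_N$ is reductive \cite[\S5.3 and \S6.4]{Bou}. In particular, a Lie algebra with a faithful irreducible module is reductive. A surjection of Lie algebras maps the radical onto the radical, so the $\fn_N$ form an inverse system with surjective maps. We let $\fn=\varprojlim\fn_N\subseteq\fg$.

The next lemma will allow us to make infinitely many corrections with one small perturbation.

\begin{lem}\label{lem:section}
Let $E=\varprojlim E_N$ be the limit of a directed system of finite-dimensional real vector spaces and linear surjections. Let $f_a:E\to W_a$ be a family of linear maps. Suppose that for every finite set $F$ of indices, $(f_a)_{a\in F}$ factors through a linear surjection $E_N\to\prod_{a\in F}W_a$ for some $N$. Then $(f_a)_a:E\to\prod_aW_a$ has a continuous linear right inverse.
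\end{lem}

\begin{proof}
Let $E^*$ be the directed union of the duals $E_N^*$. Then $E$ is the space of all linear forms on $E^*$, with the topology of pointwise convergence. After a basis is chosen in each $W_a$, the coordinates of the $f_a$ form a linearly independent family in $E^*$. Completing it to a basis identifies $E$ with a power of $\R$, and $(f_a)_a$ with the projection onto a subproduct.
\end{proof}

\subsection{Cocycles}

A \textbf{cocycle} with values in a $G$-module $V$ is a continuous map $b:G\to V$ such that $b(gg')=b(g)+gb(g')$. The cocycles form a vector space $Z^1(G,V)$, and $H^1(G,V)$ is its quotient by the coboundaries $g\mapsto gv-v$. A cocycle is the translation part of a homomorphism $G\to V\rtimes\GL(V)$. On a pro-Lie group it therefore factors through some $G/N$. On a connected Lie group it is analytic and is determined by its differential $db$, which satisfies
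\[
db([X,Y])=X\,db(Y)-Y\,db(X).
\]
Hence $h(G)\leq\dim G$ for every connected Lie group $G$.

\begin{lem}\label{lem:reductive}
Let $V$ be an irreducible module over a reductive Lie algebra $\mathfrak l$, and let $\fa$ be an ideal of $\mathfrak l$ which acts nontrivially on $V$. Then $V^\fa=0$ and $H^1(\fa,V)=0$.
\end{lem}

\begin{proof}
The space $V^\fa$ is a proper submodule, so it is zero. Write $\fa=\mathfrak z\oplus\fs$, with $\mathfrak z$ central in $\mathfrak l$ and $\fs$ semisimple. A cocycle $c:\fa\to V$ satisfies $Zc(X)=Xc(Z)$ for all $Z\in\mathfrak z$ and $X\in\fa$. If some $Z\in\mathfrak z$ acts nontrivially, it acts invertibly by Schur's lemma, and $c(X)=X(Z^{-1}c(Z))$ is a coboundary. Otherwise $c(\mathfrak z)\subseteq V^\fa=0$. Whitehead's lemma then gives $v\in V$ with $c(X)=Xv$ on $\fs$, and both sides vanish on $\mathfrak z$.
\end{proof}

\begin{lem}\label{lem:compact}
Let $K$ be a compact normal subgroup of a topological group $G$, and let $V$ be an irreducible module with $H^1(G,V)\neq0$. Then $K$ acts trivially on $V$, and every cocycle $G\to V$ factors through $G/K$. Consequently $h(G)=h(G/K)$.
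\end{lem}

\begin{proof}
The submodule $V^K$ is $0$ or $V$. Suppose that it is $0$ and let $b$ be a cocycle. In the affine action $v\mapsto gv+b(g)$ the group $K$ has a fixed point, by averaging, and only one. As $K$ is normal this point is fixed by $G$, so $b$ is a coboundary. This contradicts $H^1(G,V)\neq0$. Thus $V^K=V$, and every cocycle restricts to a homomorphism $K\to V$, which is zero by compactness.
\end{proof}

From now on we write $r(G)=\max\{\varepsilon(G),1+h(G)\}$.

\begin{lem}\label{lem:lower}
If $G$ is a nontrivial connected pro-Lie group, then $t(G)\geq r(G)$.
\end{lem}

\begin{proof}
Let $g\in\Gen_n(G)$. Clearly $n\geq\varepsilon(G)$. If $V$ is a nontrivial irreducible module, evaluation at $g$ embeds $Z^1(G,V)$ in $V^n$, and the coboundaries form a subspace of dimension $\dim V$. So $\dim H^1(G,V)\leq(n-1)\dim V$. For the trivial module we have $H^1(G,\R)=\Hom(G,\R)$. If this space had dimension at least $n$, then $G$ would surject onto $\R^n$, which has no generating $n$-tuple. Hence $h(G)\leq n-1$.
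\end{proof}

\section{A criterion for density}\label{sec:criterion}

Let $G$ be a connected pro-Lie group. We denote by $(p_i:G\to S_i)_{i\in I}$ the family of its \textbf{simple quotients}, one for each closed normal subgroup whose quotient is a simple Lie group. Put $P=\prod_{i\in I}S_i$ and $p=(p_i)_{i\in I}:G\to P$.

\begin{prop}\label{prop:criterion}
A subgroup $\Gamma$ of $G$ is dense provided that it satisfies the following three conditions.
\begin{itemize}
\item[\textup{(D1)}] No nontrivial character of $G$ vanishes on $\Gamma$.
\item[\textup{(D2)}] The group $p(\Gamma)$ is dense in $P$.
\item[\textup{(D3)}] If $V$ is a nontrivial irreducible module, no nonzero cocycle $G\to V$ vanishes on $\Gamma$.
\end{itemize}
\end{prop}

The proof uses a classical theorem and an elementary lemma.

\begin{thm}[Auslander, see {\cite[Thm. 8.24]{Rag72}}]\label{thm:auslander}
Let $R$ be a closed connected solvable normal subgroup of a Lie group $L$, and let $H$ be a discrete subgroup of $L$. The closure of the image of $H$ in $L/R$ has solvable identity component.
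\end{thm}

\begin{lem}\label{lem:center}
Let $G$ be a connected Lie group with center $Z$. If $\Gamma$ satisfies \textup{(D1)} and $\Gamma Z$ is dense, then $\Gamma$ is dense.
\end{lem}

\begin{proof}
Commutators of elements of $\Gamma Z$ lie in $\Gamma$, so $\overline\Gamma$ contains $[G,G]$. Then $G/\overline\Gamma$ is a connected abelian Lie group without nontrivial characters, so it is trivial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
The three conditions pass to the image of $\Gamma$ in any Lie quotient. So we may assume that $G$ is a Lie group and argue by induction on its dimension. Put $H=\overline\Gamma$. By induction, $HN$ is dense for every closed normal subgroup $N$ of positive dimension.

If the center $Z$ has positive dimension, Lemma \ref{lem:center} concludes. If $Z$ is discrete, the same lemma lets us replace $G$ by $G/Z$, which has the same dimension and trivial center. So assume that $Z$ is trivial, and suppose for a contradiction that $H\neq G$. Discrete normal subgroups are central, hence trivial. It follows that
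\begin{equation}\label{eq:core}
H\text{ contains no nontrivial closed normal subgroup of }G.
\end{equation}

A center-free connected semisimple Lie group is the product of its simple quotients, so by (D2) the group $G$ is not semisimple. Let $V$ be a nontrivial closed connected abelian normal subgroup of least dimension. Its maximal torus is normal in $G$, hence central, hence trivial. Thus $V$ is a vector group, which we identify with its Lie algebra. The conjugation action $\rho:G\to\GL(V)$ is irreducible by minimality, and nontrivial because $Z$ is trivial. In particular $d\rho(\fg)$ is reductive.

The closed subgroup $H\cap\ker\rho$ is normalized by $H$ and centralized by $V$. Since $HV$ is dense, it is normal in $G$. By \eqref{eq:core}, $\rho$ is therefore injective on $H$.

We claim that $H$ is contained in a closed subgroup $M$ such that $G=VM$ and $V\cap M=\{1\}$. Let $\fh$ be the Lie algebra of $H$.

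\emph{Case 1: $\fh\neq0$.} As $d\rho$ is injective on $\fh$, we have $V\cap\fh=0$. For $v\in V$ and $X\in\fg$ we have $\Ad(v)X=X-d\rho(X)v$. So $\fa=V\oplus\fh$ is invariant under both $V$ and $H$, hence under $G$. Thus $d\rho$ identifies $\fh$ with the nonzero ideal $d\rho(\fa)$ of $d\rho(\fg)$. The subalgebras of $\fa$ complementary to $V$ are the graphs of the Lie algebra cocycles $\fh\to V$. By Lemma \ref{lem:reductive}, each of them equals $\Ad(v)\fh$ for a unique $v\in V$. Since $G$ permutes these subalgebras, the stabilizer $M$ of $\fh$ is as required.

\emph{Case 2: $\fh=0$.} By Theorem \ref{thm:auslander}, $G/V$ is solvable, and so is $G$. Then $d\rho(\fg)$ is solvable and reductive, so $\rho(G)$ is abelian. Hence $H$ is abelian, and so is $G/V$ by density. The group $H$ is nontrivial, for otherwise $G=V$ would be abelian. Pick $\gamma\in H\setminus\{1\}$. The operator $\rho(\gamma)-1$ is nonzero and commutes with $\rho(G)$, so it is invertible. Therefore $V$ acts simply transitively by conjugation on the coset $V\gamma$. This coset is invariant under conjugation by $G$, so the centralizer $M$ of $\gamma$ is as required.

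In both cases the multiplication map $V\rtimes M\to G$ is an isomorphism of Lie groups. The map $vm\mapsto v$ is then a nonzero cocycle which vanishes on $\Gamma$, contradicting (D3).
\end{proof}

For coboundaries, the third condition follows from the first two.

\begin{lem}\label{lem:fixed}
If $\Gamma\leq G$ satisfies \textup{(D1)} and \textup{(D2)}, then $V^\Gamma=0$ for every nontrivial irreducible module $V$.
\end{lem}

\begin{proof}
The quotient $L$ of $G$ by the kernel of the action is a connected Lie group with reductive Lie algebra. So $L/Z(L)$ is a finite product of distinct simple quotients of $G$. By (D2) and Lemma \ref{lem:center}, the image of $\Gamma$ is dense in $L$.
\end{proof}

\section{Generators of large products}\label{sec:products}

This section provides the tuples needed for (D1) and (D2). The words ``almost every'' always refer to Haar measure.

\subsection{Abelian factors}

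\begin{lem}\label{lem:abelian}
Let $A=\R^d\times\T^B$ with $|B|\leq\fc$, and let $n\geq d+1$. Let $B_0\subseteq B$ be countable and put $A_0=\R^d\times\T^{B_0}$. Then almost every $a\in A_0^n$ is the projection of a generating tuple of $A$.
\end{lem}

\begin{proof}
For almost every $a$, the elements $a_1,\dots,a_d$ project to a basis of $\R^d$. They then generate a discrete subgroup $\Lambda$ such that $A_0/\Lambda$ is compact, connected and metrizable. This quotient has countably many nontrivial characters, each with a null kernel, so almost every $a_{d+1}$ generates a dense subgroup of it. Thus almost every $a$ belongs to $\Gen_n(A_0)$.

Fix such an $a$, and let $M\leq\T^n$ consist of the tuples $\chi(a)$, where $\chi$ is a character of $A_0$. The preimage of $M$ in $\R^n$ is the sum of a subspace of dimension at most $d<n$ and a countable group. The quotient of $\R^n$ by the rational span of this preimage has dimension $\fc$ over $\Q$. So there is a family $(y^\beta)_{\beta\in B\setminus B_0}$ in $\T^n$ which is $\Z$-linearly independent modulo $M$.

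Extend $a$ to a tuple in $A$ by taking the $y^\beta$ as the missing coordinates. A character of $A$ is given by a character $\chi$ of $A_0$ and integers $(k_\beta)_{\beta\notin B_0}$, almost all zero. If it vanishes on the extended tuple, then $\chi(a)+\sum k_\beta y^\beta=0$. This forces all $k_\beta$ to be zero, and then $\chi=0$. So the extended tuple is generating.
\end{proof}

\subsection{Simple factors}

In this subsection $n\geq2$. We identify a simple Lie group $S$ with the closed subgroup $\Ad(S)$ of $\GL(\fs)$, where $\fs$ is its Lie algebra. Call $x\in S^n$ \textbf{regular} if it is free and the group $\langle x\rangle$ has the same linear span as $S$ in $\End(\fs)$. Put $\theta(x)=\tr(x_1)$.

\begin{lem}\label{lem:regular}
Almost every $x\in S^n$ is regular, and the level sets of $\theta$ are null. On the regular tuples of any nonempty open subset of $S^n$, the function $\theta$ takes $\fc$ values.
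\end{lem}

\begin{proof}
By Kuranishi's theorem \cite{Kur51}, $S$ has a dense free subgroup of rank two. So for $w\in F_n\setminus\{1\}$ the equation $w(x)=1$ defines a proper analytic subset of $S^n$, which is null (cf. \cite{Eps71}). By the same theorem there are finitely many words whose values at some tuple form a basis of the span of $S$. They do so outside a proper analytic subset. This proves the first assertion.

For $X\in\fs$, the second derivative of $s\mapsto\tr(\exp sX)$ at $0$ is the value of the Killing form at $(X,X)$. So the analytic function $\theta$ is not constant, and its level sets are null. Moreover every nonempty open set contains a coordinate box in which $\theta$ is one of the coordinates. By Fubini's theorem, $\theta$ takes almost every value of some interval on the regular tuples of this box.
\end{proof}

If $S$ is compact, put $\Omega_S=S$. Otherwise fix an operator norm on $\End(\fs)$ and put $\Omega_S=\{s\in S:\|s-1\|<1/10\}$. In both cases $\Omega_S$ is a relatively compact open identity neighborhood. It is closed under taking commutators, because
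\[
\|aba^{-1}b^{-1}-1\|\leq2\,\|a-1\|\,\|b-1\|\,\|a^{-1}\|\,\|b^{-1}\|.
\]

Now let $P=\prod_{i\in I}S_i$ be any product of simple Lie groups. We write $x\in P^n$ as $(x^i)_{i\in I}$ with $x^i\in S_i^n$. For non-commuting words $u,v\in F_n$ define
\[
O_i(u,v)=\{y\in S_i^n:\ u(y),v(y)\in\Omega_{S_i}\}.
\]
This is an open set containing $(1,\dots,1)$, and it is all of $S_i^n$ when $S_i$ is compact.

\begin{lem}\label{lem:product}
Let $u,v\in F_n$ be non-commuting words and let $x\in P^n$. Suppose that each $x^i$ is regular and lies in $O_i(u,v)$, and that the numbers $\theta(x^i)$ are pairwise distinct. Then $x$ is generating.
\end{lem}

\begin{proof}
We may assume that $I$ is finite. Let $H=\overline{\langle x\rangle}$, with Lie algebra $\fh$. Define $c_0=v$ and $c_{k+1}=[u,c_k]$. Since $u,v$ form a basis of a free group, these words are pairwise distinct. The elements $c_k(x)$ lie in $\prod_i\Omega_{S_i}$, hence in a compact subset of $H$. So there are $k\neq l$ with $c_k(x)^{-1}c_l(x)\in H^\circ$. As each $x^i$ is free, this element has nontrivial image in every $S_i$.

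The image of $\fh$ in $\fs_i$ is thus nonzero. It is invariant under $\langle x^i\rangle$, hence under $S_i$ by regularity, so it equals $\fs_i$.

Suppose that the surjections $\fh\to\fs_i$ and $\fh\to\fs_j$ have the same kernel. They are $H$-equivariant, so $\fs_i$ and $\fs_j$ are isomorphic $H$-modules. Then $\theta(x^i)=\theta(x^j)$, and $i=j$. Hence the $\fs_i$ correspond to distinct simple factors of $\fh/\rad\fh$. It follows that $\fh=\bigoplus_i\fs_i$ and $H=P$.
\end{proof}

\begin{lem}\label{lem:simple}
Assume that $|I|\leq\fc$. Let $I_0\subseteq I$ be a countable set such that $S_i$ is compact for all but finitely many $i\in I_0$, and let $u,v\in F_n$ be non-commuting words. Then almost every element of $\prod_{i\in I_0}O_i(u,v)$ is the projection of a generating tuple of $P$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regular}, for almost every $(x^i)_{i\in I_0}$ the $x^i$ are regular and the $\theta(x^i)$ are pairwise distinct. Enumerate $I\setminus I_0$ by an ordinal at most $\fc$, and choose the remaining $x^i$ by transfinite induction. At each stage fewer than $\fc$ values of $\theta$ have been used, so Lemma \ref{lem:regular} provides a regular $x^i\in O_i(u,v)$ with a new value. The resulting tuple is generating by Lemma \ref{lem:product}.
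\end{proof}

\section{The infinitesimal rank equals the topological rank}\label{sec:main}

In the first two subsections, $G$ is a connected separable pro-Lie group with $h(G)<\infty$. We will perturb a given tuple twice. The first perturbation achieves (D1) and (D2). The second achieves (D3), and is invisible to all characters and simple quotients.

\subsection{Characters and simple quotients}

As $G$ is connected, $\widehat G=\Hom(G,\T)$ is torsion-free and contains $\Hom(G,\R)$ as a divisible subgroup. The latter space is finite-dimensional because $h(G)<\infty$. Let $\phi_1,\dots,\phi_d$ be a basis of it. Let $(\psi_\beta)_{\beta\in B}$ be a maximal family of characters which is $\Z$-linearly independent modulo $\Hom(G,\R)$. Together these maps define a homomorphism
\[
\alpha:G\to A=\R^d\times\T^B.
\]
With $p:G\to P=\prod_{i\in I}S_i$ as in Section \ref{sec:criterion}, put
\[
\Phi=(\alpha,p):G\to A\times P.
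\]
A homomorphism on $G$ is determined by its values on a countable dense set, and there are countably many simple Lie groups up to isomorphism. Hence $|B|\leq\fc$ and $|I|\leq\fc$.

\begin{lem}\label{lem:Phi}
The homomorphism $\Phi$ is open and surjective. If $g\in G^n$ satisfies $\alpha(g)\in\Gen_n(A)$ and $p(g)\in\Gen_n(P)$, then $\langle g\rangle$ satisfies \textup{(D1)} and \textup{(D2)}.
\end{lem}

\begin{proof}
Take finite sets $B_0\subseteq B$ and $I_0\subseteq I$. Choose $Q=G/N$ through which the $\phi_k$ and the corresponding $\psi_\beta$ and $p_i$ all factor. The $\psi_\beta$ with $\beta\in B_0$ induce homomorphisms $\pi_1(Q)\to\Z$. These are linearly independent over $\Z$, because a character which is trivial on $\pi_1(Q)$ lifts to $\R$. So they are linearly independent over $\R$. Given a linear relation between the invariant forms $d\phi_k$ and $d\psi_\beta$, integration along loops shows that the coefficients of the $d\psi_\beta$ vanish, and then so do the others.

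Thus $\fg_N$ surjects onto $\R^d\times\R^{B_0}$. It also surjects onto $\bigoplus_{i\in I_0}\fs_i$, since the $p_i$ are distinct simple quotients. So does $[\fg_N,\fg_N]$, which maps to zero in $\R^d\times\R^{B_0}$. Hence $\fg_N$ surjects onto the direct sum of these two algebras. By Lemma \ref{lem:section}, the map
\[
d\Phi:\fg\to\R^d\times\R^B\times\prod_{i\in I}\fs_i
\]
has a continuous linear right inverse $\sigma$. We have $\Phi(\exp\sigma(Y))=\exp Y$, where the right-hand side is computed coordinatewise.

Let $U$ be an identity neighborhood in $G$. Choose a basic product neighborhood $W$ of $0$ such that $\exp\sigma(W)\cdot\exp\sigma(W)\subseteq U$. Then $\Phi(U)$ contains $\exp W\cdot\exp W$. Every element of $\T$ is an exponential. By the Cartan decomposition, every element of a simple Lie group is a product of two exponentials. Hence $\exp W\cdot\exp W$ is an identity neighborhood in $A\times P$. So $\Phi$ is open, and it is surjective because $A\times P$ is connected.

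In the last assertion only (D1) needs a proof. Let $\chi\in\widehat G$ vanish on $\langle g\rangle$. By maximality of $(\psi_\beta)$ we have $k\chi=\xi\circ\alpha$ for some integer $k\geq1$ and some character $\xi$ of $A$. Then $\xi$ vanishes on $\alpha(g)$, so $\xi=0$ and $\chi=0$.
\end{proof}

\subsection{Correcting the cocycles}

Let $\cV$ be a set of representatives for the isomorphism classes of nontrivial irreducible modules $V$ with $H^1(G,V)\neq0$. For $V\in\cV$, the division algebra $D_V=\End_G(V)$ acts on $Z^1(G,V)$ and on $H^1(G,V)$. Choose cocycles $b_{V,1},\dots,b_{V,m_V}$ whose classes form a basis of $H^1(G,V)$ over $D_V$, and put
\[
b_V=(b_{V,1},\dots,b_{V,m_V}):G\to V^{m_V}.
\]

\begin{lem}\label{lem:onto}
Let $\cV_0\subseteq\cV$ be finite. Suppose that for each $V\in\cV_0$, the action on $V$ and the cocycle $b_V$ factor through $G/N$. Then the maps $db_V$ define a surjection $\fn_N\to\bigoplus_{V\in\cV_0}V^{m_V}$.
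\end{lem}

\begin{proof}
Since $\fn_N$ acts trivially on $V$, we have $db_V([X,Y])=X\,db_V(Y)$ for $X\in\fg_N$ and $Y\in\fn_N$. So the image of $\fn_N$ is a submodule of a semisimple module. If it is proper, it is killed by a nonzero module homomorphism to some $V\in\cV_0$. This means that some combination $b=\sum_k\delta_kb_{V,k}$, with $\delta_k\in D_V$ not all zero, satisfies $db(\fn_N)=0$. Then $db$ is a cocycle of the reductive algebra $\fg_N/\fn_N$, hence a coboundary by Lemma \ref{lem:reductive}. So $b$ is a coboundary, contrary to the choice of the $b_{V,k}$.
\end{proof}

\begin{lem}\label{lem:correct}
Let $n\geq1+h(G)$, and let $g\in G^n$ be such that $\langle g\rangle$ satisfies \textup{(D1)} and \textup{(D2)}. Then $g$ lies in the closure of $\Gen_n(G)$.
\end{lem}

\begin{proof}
Put $E=\prod_{V\in\cV}V^{m_V}$. By Lemmas \ref{lem:onto} and \ref{lem:section}, the map $(db_V)_V:\fn\to E$ has a continuous linear right inverse $\tau$. For $z=(z_1,\dots,z_n)\in E^n$ define $g^z\in G^n$ by
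\[
g^z_j=\exp(\tau z_j)\,g_j .
\]
The map $z\mapsto g^z$ is continuous and $g^0=g$. So it suffices to show that $g^z$ is generating for a dense set of $z$.

If $X\in\fn$, then $\exp X$ acts trivially on every irreducible module. In particular it is killed by every character and by every $p_i$. So $\langle g^z\rangle$ satisfies (D1) and (D2) for all $z$. By Lemma \ref{lem:fixed}, no nonzero coboundary with values in an irreducible module vanishes on $\langle g^z\rangle$. Thus (D3) has to be checked only for $V\in\cV$.

Fix such a $V$. For $X\in\fn$ the map $s\mapsto b_V(\exp sX)$ is additive, so $b_V(\exp X)=db_V(X)$. Writing $z_{j,V}$ for the component of $z_j$ in $V^{m_V}$, we get
\begin{equation}\label{eq:shift}
b_V(g^z_j)=z_{j,V}+b_V(g_j).
\end{equation}
The values of the coboundaries at $g^z$ form the $D_V$-subspace
\[
C_V=\{(g_1v-v,\dots,g_nv-v):v\in V\}\subseteq V^n,
\]
which does not depend on $z$. Suppose that the $m_V$ vectors $b_{V,k}(g^z)\in V^n$ are linearly independent over $D_V$ modulo $C_V$. Then a cocycle which vanishes at $g^z$ is a coboundary, hence zero, so (D3) holds for $V$.

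Since $n\geq1+h(G)$, we have
\[
m_V\leq(n-1)\dim_{D_V}V\leq\dim_{D_V}(V^n/C_V).
\]
So the $m_V$-tuples of vectors of $V^n$ which are independent modulo $C_V$ form a dense set. By \eqref{eq:shift}, the required independence depends only on $(z_{1,V},\dots,z_{n,V})$, and it holds on a dense subset of $(V^{m_V})^n$. The product of these dense subsets over $V\in\cV$ is dense in $E^n$. For $z$ in this product, $g^z$ is generating by Proposition \ref{prop:criterion}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:mainproof}

Recall that for $n\geq2$, a nontrivial normal subgroup of $F_n$ is a non-abelian free group. Two such subgroups intersect nontrivially: otherwise they would commute, whereas centralizers of nontrivial elements are cyclic. Hence finitely many non-free $n$-tuples, in arbitrary groups, always satisfy two common relations $u,v\in F_n$ which do not commute.

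\begin{prop}\label{prop:approx}
Let $G$ be a connected separable pro-Lie group, let $n\geq r(G)$ be an integer, and let $g\in G^n$. Suppose that for every simple quotient $p_i:G\to S_i$, the tuple $p_i(g)$ is a limit of non-free tuples. Then $g$ lies in the closure of $\Gen_n(G)$.
\end{prop}

\begin{proof}
Let $U$ be an open neighborhood of $g$. By Lemma \ref{lem:Phi}, $\Phi(U)$ is a neighborhood of $\Phi(g)$ in $A^n\times P^n$. So it contains a set of the form
\[
W\times\prod_{i\in I_0}W_i\times\prod_{i\notin I_0}S_i^n,
\]
where $W\subseteq A^n$ is a nonempty basic open set, $I_0$ is finite, and $W_i$ is an open neighborhood of $p_i(g)$. The set $W$ restricts only finitely many coordinates, and $n\geq d+1$. By Lemma \ref{lem:abelian}, $W$ contains some $a\in\Gen_n(A)$.

Suppose that $I$ is nonempty. Then $G$ is non-abelian and $n\geq2$. Choose a non-free tuple $y^i\in W_i$ for each $i\in I_0$, and non-commuting words $u,v$ with $u(y^i)=v(y^i)=1$ for all $i\in I_0$. The open set $W_i\cap O_i(u,v)$ contains $y^i$, so it has positive measure. By Lemma \ref{lem:simple} there is $x\in\Gen_n(P)$ with $x^i\in W_i$ for all $i\in I_0$. If $I$ is empty, let $x$ be the only element of $P^n$.

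Now $(a,x)=\Phi(g')$ for some $g'\in U$. By Lemma \ref{lem:Phi} the group $\langle g'\rangle$ satisfies (D1) and (D2), so $U$ meets $\Gen_n(G)$ by Lemma \ref{lem:correct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G$ be a nontrivial connected separable pro-Lie group. By Lemma \ref{lem:lower} we have $r(G)\leq t(G)\leq t_I(G)$. If $r(G)$ is finite, Proposition \ref{prop:approx} applied to $(1,\dots,1)$ gives $t_I(G)\leq r(G)$. This proves the formula.

It remains to see that an infinitesimally finitely generated pro-Lie group $G$ is separable and connected. Separability is clear. Moreover $G$ has no proper open subgroup, so every $G/N$ is connected. The maps $\fg\to\fg_N$ are onto by Lemma \ref{lem:section}, so the connected subgroup generated by $\exp\fg$ surjects onto every $G/N$. It is therefore dense, and $G$ is connected.
\end{proof}

Corollary \ref{cor:lc} follows, since $h(G)=h(G/K)\leq\dim(G/K)$ by Lemma \ref{lem:compact}.

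\subsection{The closure of the set of generating tuples}

The hypothesis of Proposition \ref{prop:approx} is also necessary. This comes from the following result, which is used nowhere else in the paper.

\begin{thm}[Glutsyuk, {\cite{Glu11}}]\label{thm:glutsyuk}
Let $n\geq2$. In a Lie group, every free $n$-tuple which generates a non-discrete subgroup is a limit of non-free tuples.
\end{thm}

\begin{thm}\label{thm:closure}
Let $G$ be a connected pro-Lie group and let $n\geq\max\{2,t(G)\}$ be an integer. For $g\in G^n$ the following are equivalent:
\begin{enumerate}[(i)]
\item $g$ lies in the closure of $\Gen_n(G)$;
\item the image of $g$ in every simple quotient of $G$ is a limit of non-free tuples.
\end{enumerate}
If $G$ is locally compact, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $g$ lies in the closure of the set of non-free tuples of $G$.
\end{enumerate}
\end{thm}

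\begin{proof}
We may assume that $G$ is nontrivial. It is separable, and $n\geq r(G)$ by Lemma \ref{lem:lower}. So (ii) implies (i) by Proposition \ref{prop:approx}. By Theorem \ref{thm:glutsyuk}, every generating tuple of a simple Lie group is a limit of non-free tuples, so (i) implies (ii). Clearly (iii) implies (ii).

Assume that $G$ is locally compact and that (ii) holds. We use Iwasawa's local splitting theorem \cite[Thm. 11]{Iwa49} in the following form. Every identity neighborhood of $G$ contains a compact normal subgroup $K$ such that $Q=G/K$ is a Lie group and the universal covering $\widetilde Q\to Q$ lifts to a homomorphism $f:\widetilde Q\to G$. Given a neighborhood $U$ of $g$, choose such a $K$ and an open neighborhood $W$ of $g$ with $W\cdot K^n\subseteq U$.

Let $P_Q$ be the product of the finitely many simple quotients of $Q$. The map $G\to P_Q$ is open, so by (ii) some $g'\in W$ has non-free image in each factor of $P_Q$. These images have a common relation, so the image of $g'$ in $P_Q$ is not free. Lift the image of $g'$ in $Q^n$ to a tuple $q\in\widetilde Q^n$. The kernel of $\widetilde Q\to P_Q$ is solvable, and $F_n$ has no nontrivial solvable normal subgroup, so $q$ is not free. Then $f(q)$ is a non-free tuple in $g'K^n\subseteq U$.
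\end{proof}

\section{Random generators of locally compact groups}\label{sec:random}

In this section $G$ is a nontrivial connected separable locally compact group and $n\geq t(G)$. We keep the notation of Section \ref{sec:main}. Fix a compact $K\in\mathcal N$ and put $Q=G/K$.

By Lemma \ref{lem:Phi}, the group $L=A\times P$ is a quotient of $G$, so it is locally compact. Hence the set $I_\infty$ of indices $i$ with $S_i$ non-compact is finite. Since $G$ is $\sigma$-compact, the preimage of a null set under a quotient homomorphism of $G^n$ is null.

\begin{lem}\label{lem:countable}
The sets $B$ and $I$ are both countable if and only if every compact quotient of $G$ is metrizable.
\end{lem}

\begin{proof}
The group $\T^B\times\prod_{i\notin I_\infty}S_i$ is a compact quotient of $G$. If it is metrizable, then $B$ and $I$ are countable.

Conversely, assume that $B$ and $I$ are countable and let $C$ be a compact quotient of $G$. The group $\widehat G/\Hom(G,\R)$ is torsion-free of countable rank, hence countable. So the characters of $G$ have only countably many restrictions to $K$. The characters of $C$ which vanish on the image of $K$ are those of a compact Lie group, and there are countably many of them. Thus $C$ has countably many characters, and $C/C'$ is metrizable, where $C'$ is the closed commutator subgroup. By the structure theorem for compact connected groups \cite[Thms. 9.19 and 9.24]{HM13}, $C'$ is a quotient of a product of compact Lie groups with one factor for each simple quotient of $C$. So $C'$ is metrizable, and therefore $C$ is metrizable.
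\end{proof}

Put $T=\Gen_n(A)\times\Gen_n(P)\subseteq L^n$. Since $\Phi$ is onto, $\Gen_n(G)\subseteq\Phi^{-1}(T)$. The reverse inclusion holds up to a null set.

\begin{lem}\label{lem:Y}
There is a conull open set $Y\subseteq G^n$ such that $Y\cap\Phi^{-1}(T)\subseteq\Gen_n(G)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:compact}, every $V\in\cV$ is a $Q$-module and $Z^1(G,V)=Z^1(Q,V)$. By Lemma \ref{lem:onto}, $\cV$ has at most $\dim Q$ elements. For $V\in\cV$, the tuples $q\in Q^n$ at which the evaluation map $Z^1(Q,V)\to V^n$ fails to be injective form a closed analytic subset. It contains no generating tuple and $\Gen_n(Q)\neq\emptyset$, so it is proper, hence null. Let $Y$ be the preimage in $G^n$ of the complement of these finitely many sets.

If $g\in Y\cap\Phi^{-1}(T)$, then $\langle g\rangle$ satisfies (D1) and (D2) by Lemma \ref{lem:Phi}. It satisfies (D3) for $V\in\cV$ by the definition of $Y$, and for modules with $H^1(G,V)=0$ by Lemma \ref{lem:fixed}. So $g$ is generating.
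\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:measure}]
If $I_\infty$ is empty, put $\cO'=L^n$. Otherwise let $\cO'$ be the set of $(a,x)\in L^n$ for which there are non-commuting $u,v\in F_n$ with $x^i\in O_i(u,v)$ for all $i\in I_\infty$. The set $\cO=\Phi^{-1}(\cO')$ is open and contains $(1,\dots,1)$. It also contains $\Gen_n(G)$. Indeed, when $I_\infty\neq\emptyset$, a dense subgroup of $\prod_{i\in I_\infty}S_i$ has two non-commuting elements in $\prod_{i\in I_\infty}\Omega_{S_i}$.

Given countable sets $B_0\subseteq B$ and $I_\infty\subseteq I_0\subseteq I$, write $L=L_0\times L_1$, where
\[
L_0=\R^d\times\T^{B_0}\times\prod_{i\in I_0}S_i
\]
and $L_1$ is the compact product of the remaining factors. Then $\cO'=\cO_0\times L_1^n$ for an open set $\cO_0\subseteq L_0^n$. There are countably many pairs $(u,v)$, so Lemmas \ref{lem:abelian} and \ref{lem:simple} show that
\begin{equation}\label{eq:fiber}
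\{y\}\times L_1^n\text{ meets }T\text{ for almost every }y\in\cO_0.
\end{equation}

(1) By Lemma \ref{lem:countable} we may take $B_0=B$ and $I_0=I$. Then \eqref{eq:fiber} says that $\cO'\setminus T$ is null. By Lemma \ref{lem:Y}, almost every tuple in $\cO$ is generating.

(2) Let $E\subseteq\cO$ be a compact set of positive measure. By inner regularity we may assume that $E\subseteq Y$. The set $E'=\Phi(E)\subseteq\cO'$ is compact and has positive measure.

As in the theorem of Kakutani and Kodaira \cite{KK44}, $E'$ depends on countably many coordinates up to a null set. To see this, choose open sets $U_k\supseteq E'$ such that $U_k\setminus E'$ has measure less than $1/k$. By compactness, $U_k$ contains $E'\cdot K_k^n$, where $K_k$ is the product of all but finitely many of the factors of $L$. Choose $B_0$ and $I_0$ countable and so large that $L_1\subseteq K_k$ for all $k$. Let $E_0\subseteq\cO_0$ be the projection of $E'$. Then $E_0\times L_1^n=E'\cdot L_1^n$ lies in every $U_k$, so it differs from $E'$ by a null set.

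By Fubini's theorem for Radon measures, for almost every $y\in E_0$ the fiber of $E'$ over $y$ is a closed conull subset of $L_1^n$, so it is all of $L_1^n$. As $E_0$ has positive measure, \eqref{eq:fiber} gives a point $y$ such that $\{y\}\times L_1^n$ is contained in $E'$ and meets $T$. By Lemma \ref{lem:Y}, $E$ contains a generating tuple. On the other hand $L_1$ is nontrivial by Lemma \ref{lem:countable}, so the point $(y,1)\in E'$ is not in $T$. Its preimages in $E$ are not generating.

Finally, if $\Gen_n(G)$ were measurable, then it or its complement in $\cO$ would contain a compact set of positive measure. We have just shown that this is impossible.
\end{proof}

\section{Further remarks and questions}

Outside the locally compact setting, infinitesimal finite generation can amount to a growth condition on multiplicities.

\begin{exam}
For $k\geq2$ let $V_k$ be the irreducible $\SL_2(\R)$-module of dimension $k$. Given integers $m_k\geq0$, consider the connected Polish pro-Lie group
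\[
G=\Big(\prod_{k\geq2}V_k^{m_k}\Big)\rtimes\SL_2(\R).
\]
The normal factor is $\exp\fn$, so the irreducible $G$-modules are $\R$ and the $V_k$. We have $H^1(G,\R)=0$, and restriction to the normal factor gives $H^1(G,V_k)\cong\R^{m_k}$. Hence
\[
t_I(G)=\max\Big\{2,\ 1+\sup_k\lceil m_k/k\rceil\Big\},
\]
and $G$ is infinitesimally finitely generated exactly when $m_k=O(k)$.
\end{exam}

In Theorem \ref{thm:measure}, the dividing line is not the metrizability of $G$ itself.

\begin{exam}
Let $H$ be the three-dimensional Heisenberg group, with center $\R$, and let $\iota:\R\to\T^\fc$ be a homomorphism with dense image. Put
\[
G=(H\times\T^\fc)/\{(s,-\iota(s)):s\in\R\}.
\]
This group is connected, separable, locally compact and nilpotent. Its closed commutator subgroup is $\T^\fc$, so it is not metrizable. Compact connected nilpotent groups are abelian, so every compact quotient of $G$ is a quotient of $G/\T^\fc=\R^2$. Thus $t_I(G)=3$ and almost every triple in $G$ is generating. The group $\R^2\times\T^\fc$ also has infinitesimal rank $3$, but its set of generating triples is not measurable.
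\end{exam}

The equality $t_I=t$ does not extend to all connected Polish groups. The full group of the ergodic hyperfinite probability measure preserving equivalence relation is connected and has topological rank $2$ \cite{LM14}, while its infinitesimal rank is infinite by a result of Kechris (see \cite[Sec. 5]{GLM17}). We do not know whether the two ranks can differ when both are finite.

\begin{qu}
Is there a connected Polish group $G$ with $t(G)<t_I(G)<\infty$?
\end{qu}

\end{document}
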